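# Screening and braiding of lattice Laughlin quasiholes: proof and exact form of the density sum rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** It has been conjectured, on numerical grounds, that the braiding phase of lattice quasiholes equals a second moment of their density depletions. We settle this question for the bosonic lattice Laughlin state at ν = 1/2, for every flux per plaquette α ≤ 1/4 and in the thermodynamic limit. Neither screening nor a spectral gap is assumed. We prove that the quasiholes are exponentially screened, carry charge 1/2 and have braiding phase π. The conjectured formula becomes exact once a first moment of the bond currents is added. Without that term, its error is at most of order $\alpha^{-7/2}e^{-\pi/2\alpha}$. A solvable example at ν = 1 shows that the current term cannot be dropped in general.

## I. Introduction

Quasiholes of fractional quantum Hall liquids are expected to be anyons: carrying one around another multiplies the wave function by a nontrivial phase [1]. Lattice versions of these liquids are natural targets for quantum simulators, where site-resolved imaging is much easier than braiding. It is therefore useful to know whether the statistics can be read from static images.

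In the lowest Landau level (LLL), the braiding phase is given by a second moment of the quasihole density depletions [2]. This relation was later understood as a spin-statistics theorem [3]. In the plane, its derivation needs continuous rotation symmetry and assumes that the liquid screens.

Macaluso *et al.* [4] conjectured a lattice version. They tested it on Harper-Hofstadter ground states with up to 18 bosons, at α = 0.15 and 0.25, and on discretized Laughlin states. They pointed out that the continuum derivation does not apply, since a lattice has no angular momentum operator, and asked why the formula works.

To our knowledge, both missing ingredients have remained open. Existing derivations of lattice quasihole statistics take screening from numerics [5], and screening can fail for sufficiently discrete or inhomogeneous Laughlin states [6]. Fractional charge transport has been proved on thin cylinders [7]. Recently, spectral gaps were proved for continuum Laughlin Hamiltonians [8, 9], and the fermionic gap was extended to deformed bands [10]. These gap theorems do not determine the quasihole profiles or their Berry phases.

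In this work we prove screening for the quasiholes of the discretized ν = 1/2 Laughlin state, and we find the lattice identity that replaces rotation symmetry. The result covers both flux values of Ref. [4]. It concerns the Laughlin states themselves, whose parent Hamiltonian is the Kapit-Mueller model [11], and not the ground states of the nearest-neighbor Harper-Hofstadter model.

Section II defines the states and the currents. Section III derives an exact expression for the lattice Berry phase. The main results are in Sec. IV, and we conclude in Sec. V. The three appendices prove the screening estimate.

## II. Models and Methods

### A. Discretized Laughlin states without an edge

We use units in which $2l_B^2=1$. A square lattice with flux α per plaquette then has spacing $a=\sqrt{\pi\alpha}$. Its sites are $z_j$, and the origin may lie anywhere in a unit cell.

For $N$ bosons at lattice positions $w_i$, put $Q=2N$ and

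$$
\Psi_{\eta_1\eta_2}=F_{\eta_1\eta_2}\prod_i\Big(1+\frac{|w_i|^2}{Q}\Big)^{-Q/2-1},\qquad
F_{\eta_1\eta_2}=\prod_i(w_i-\eta_1)(w_i-\eta_2)\prod_{i<l}(w_i-w_l)^2 .
\tag{1}
$$

A factor with $\eta=\infty$ is omitted. The polynomial and the lattice are those of Ref. [4], and the envelope tends to the usual Gaussian as $N\to\infty$.

This envelope is that of Haldane's sphere [12] in stereographic coordinates, and it removes the edge. We write $d(x,y)$ and $dA$ for distance and area in the metric $|dz|/(1+|z|^2/Q)$. The lattice counterpart of $dA$ is

$$
\lambda=\sum_j\lambda_j\delta_{z_j},\qquad \lambda_j=a^2(1+|z_j|^2/Q)^{-2}.
$$

With $\omega(z)=(1+|z|^2/Q)^{-Q}$, define at every point of the sphere

$$
n(z)=N\,\omega(z)\,\frac{\int|F(z,w_2,\dots,w_N)|^2\prod_{i\ge2}\omega(w_i)\,d\lambda(w_i)}{\int|F|^2\prod_{i\geq1}\omega(w_i)\,d\lambda(w_i)} .
\tag{2}
$$

The measured occupations are $\langle\hat n_j\rangle=\lambda_jn(z_j)$. We write $n_{\eta_1\eta_2}$ for the density of the state (1). We write $n_{\rm vac}$ for that of the Laughlin state of $N+1$ bosons with the same $Q$.

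The states with $k=0,1,2$ quasiholes at the origin are $\Psi_{\infty\infty}$, $\Psi_{0\infty}$ and $\Psi_{00}$. The depletions are $d_{1\rm QH}=n_{\infty\infty}-n_{0\infty}$ and $d_{2\rm QH}=n_{\infty\infty}-n_{00}$. We abbreviate

$$
u=d_{2\rm QH}-2d_{1\rm QH},\qquad \Delta\langle O\rangle=2\langle O\rangle_1-\langle O\rangle_2-\langle O\rangle_0 ,
$$

so that $\Delta\langle\hat n_j\rangle=\lambda_ju(z_j)$.

The densities are uniformly bounded (Appendix B). Hence the polynomial parts of the one-body density matrices satisfy

$$
|g_k(z,\bar w)|\le Ce^{(|z|^2+|w|^2)/2}.
\tag{3}
$$

By Montel's theorem they converge along subsequences as $N\to\infty$. "Thermodynamic limit" will mean any such limit point.

### B. Bond currents

For $\zeta=z_k-z_j=a(m+im')\neq0$, the Kapit-Mueller hopping amplitude is

$$
J_{jk}=\sigma_\zeta\,e^{-(1-\alpha)|\zeta|^2/2\alpha}\,e^{(z_j\bar z_k-\bar z_jz_k)/2},\qquad \sigma_\zeta=(-1)^{m+m'+mm'} .
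$$

The particle current from $j$ to $k$ is $\hat I_{jk}=i(J_{jk}\hat a_j^\dagger\hat a_k-\text{h.c.})$.

We will use the sum rule [11]

$$
\sum_{\zeta\in a\mathbb Z[i]}\sigma_\zeta\,e^{-|\zeta|^2/2\alpha}f(\zeta)=0 ,
\tag{4}
$$

valid for polynomials $f$. For α ≤ 1/4 it extends, by Taylor expansion, to entire functions with $|f|\le Ce^{|\zeta|^2/2}$.

## III. Anyonic Statistics from Density Profiles

### A. Continuum systems

In our units, the continuum relation [2, 3] is $\varphi_{\rm br}/2\pi=\int|z|^2u\,d^2z$. It rests on two facts. The Berry phase of a rotation is an angular momentum, and the LLL angular momentum is a mean square radius. The conjecture of Ref. [4] is that $\varphi_{\rm br}/2\pi$ is also given by

$$
\kappa=\sum_j|z_j|^2\,\Delta\langle\hat n_j\rangle .
\tag{5}
$$

### B. Lattice systems

Let the first quasihole follow the circle $\eta=Re^{i\theta}$, with the second at $\eta_2\in\{0,\infty\}$. The state (1) is single valued in η. The braiding phase is therefore the difference of two Berry phases,

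$$
\varphi_{\rm br}(R)=\gamma_{\eta_2=0}-\gamma_{\eta_2=\infty}.
$$

Rotations do not preserve the lattice, but their generator still acts on the polynomial $F$. This is enough.

**Proposition 1.** For all $N$, α and $R$,

$$
\gamma_{\eta_2}=-\int_0^{2\pi}\!d\theta\int{\rm Re}\,\frac{\eta}{\eta-z}\;n_{\eta\eta_2}\,d\lambda
=\int_0^{2\pi}\!d\theta\;\mathcal L[\,n_{\eta\eta_2}-n_{0\eta_2}\,],
\tag{6}
$$

where, with $r=|z|$,

$$
\mathcal L[n]=\int\Big(\frac{r^2}{1+r^2/Q}\,n+\frac r2\,\partial_rn\Big)d\lambda .
\tag{7}
$$

*Proof.* Since $F$ is holomorphic in η, we have $\gamma=-\int{\rm Re}\langle\eta\partial_\eta\rangle\,d\theta$. The first expression, which is that of Ref. [1], follows from $\eta\partial_\eta F=\sum_i\eta F/(\eta-w_i)$.

For the second, let $\hat L=\sum_iw_i\partial_{w_i}$. Homogeneity gives $(\hat L+\eta\partial_\eta)F=\ell F$, where $\ell$ is the total degree. Using $\bar F\partial_wF=\partial_w|F|^2$, we find

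$$
{\rm Re}\langle\hat L\rangle={\rm Re}\int\omega\,z\partial_z(n/\omega)\,d\lambda=\mathcal L[n].
$$

Setting η = 0 shows that $\ell=\mathcal L[n_{0\eta_2}]$. ∎

In the continuum, the derivative term in Eq. (7) can be integrated by parts. On a lattice it cannot, and it is the entire correction to Eq. (5).

## IV. Results

From now on $0<\alpha\le1/4$ and $N\ge N_0$. The positive constants $C,c,\xi,N_0$ may change from line to line. They do not depend on $N$, α, the choice of origin or the quasihole positions.

### A. Screening and charge of the quasiholes

**Theorem 1.** For all points $x,\eta_1,\eta_1',\eta_2$ of the sphere,

$$
|n_{\eta_1\eta_2}(x)-n_{\eta_1'\eta_2}(x)|\le Ce^{-d(x,\{\eta_1,\eta_1'\})/\xi},
\tag{8}
$$

$$
|n_{\eta_1\eta_2}(x)-n_{\rm vac}(x)|\le Ce^{-d(x,\{\eta_1,\eta_2\})/\xi}.
\tag{9}
$$

The same bounds hold for the gradients of these differences. Moreover, for $k=1,2$ and $R\le\sqrt Q/10$,

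$$
\int_{|z|<R}d_{k\rm QH}\,d\lambda=\frac k2+O(e^{-cR}).
\tag{10}
$$

The pointwise estimates are proved in Appendix C. Here we deduce the charge.

*Proof of Eq. (10).* The states $\Psi_{\eta_1\eta_2}$ have one particle fewer than the vacuum, so $\int(n_{\rm vac}-n_{\eta_1\eta_2})\,d\lambda=1$. For $\eta_1=\eta_2=0$, Eq. (9) localizes this deficit at the origin. Since $n_{\infty\infty}$ is exponentially close to $n_{\rm vac}$ there, this gives the case $k=2$.

Now take the two poles and a point on the equator. Put one quasihole at one of these points, η, and the other at a second one. Let $q(\eta)$ be the deficit within distance $\sqrt Q/4$ of η. By Eq. (8), it does not depend on which second point is used, up to $O(e^{-c\sqrt Q})$. By Eq. (9), $q(\eta)+q(\eta')=1$ for each of the three pairs, with the same accuracy. Hence $q=1/2$. ∎

### B. Quasihole statistics

**Theorem 2.**

(i) For $1\le R\le\sqrt Q/10$, the braiding phase is $\varphi_{\rm br}(R)=\pi+O(e^{-cR})$.

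(ii) In the thermodynamic limit, with $\varphi_{\rm br}=\pi$,

$$
\boxed{\;\frac{\varphi_{\rm br}}{2\pi}=\sum_j|z_j|^2\,\Delta\langle\hat n_j\rangle+\sum_{j<k}\frac{\mathbf r_j\times\mathbf r_k}{|\mathbf r_j-\mathbf r_k|^2}\,\Delta\langle\hat I_{jk}\rangle\;}
\tag{11}
$$

Here $\mathbf r_j$ is the position vector of site $j$, and both sums converge absolutely.

(iii) In the thermodynamic limit, the density-only quantity (5) satisfies

$$
\Big|\kappa-\frac{\varphi_{\rm br}}{2\pi}\Big|\le C\,\alpha^{-7/2}e^{-\pi/2\alpha}.
\tag{12}
$$

*Proof of (i).* Use the first expression in Eq. (6), with $v=n_{\eta0}-n_{\eta\infty}$. The θ-average of $\eta/(\eta-z)$ is 1 for $|z|<R$ and 0 for $|z|>R$. We split the sphere into three regions and apply Eq. (8).

- For $|z|<R/2$ we may move η to ∞, so $v=-d_{1\rm QH}+O(e^{-cR})$. By Eq. (10), this region contributes $1/2+O(e^{-cR})$ to $\varphi_{\rm br}/2\pi$.
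- For $R/2\le|z|\le\sqrt Q$, both $v$ and its gradient are $O(e^{-c|z|})$. The pole is harmless because $v(\eta)=0$. This region contributes $O(e^{-cR})$.
- For $|z|>\sqrt Q$, the function $v$ is independent of θ up to $O(e^{-c\sqrt Q})$. The θ-average therefore removes its contribution.

*Proof of (ii).* By the second expression in Eq. (6), $\varphi_{\rm br}/2\pi$ is the θ-average of $\mathcal L[v']$, where

$$
v'=n_{\eta0}-n_{00}-n_{\eta\infty}+n_{0\infty}.
$$

Pairing the terms with equal first labels, Eq. (8) shows that $v'$ decays away from $\{0,\infty\}$. Pairing those with equal second labels shows that it decays away from $\{0,\eta\}$. Thus $v'$ and its gradient are $O(e^{-c\,d(x,0)})$ everywhere.

For $|z|<R/2$, moving η to ∞ gives $v'=u+O(e^{-cR})$, and likewise for the gradients. The coefficients in Eq. (7) grow only polynomially with $d(x,0)$. Taking $N\to\infty$ and then $R\to\infty$, we obtain

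$$
\frac12=\kappa+\mathcal E,\qquad \mathcal E={\rm Re}\sum_ja^2z_j\,\partial_zu(z_j).
\tag{13}
$$

Equation (10) also gives $\sum_ju(z_j)=0$.

Next we need a bound away from the diagonal. The function $u(\mathbf r)$ continues to the entire function $e^{-z\bar w}(2g_1-g_2-g_0)$. For the complex argument $\mathbf r+i\mathbf s$, one has $(z+w)/2=r_1+ir_2$ and $|z-w|=2s$, where $s=|\mathbf s|$. Equation (3) gives $|u(\mathbf r+i\mathbf s)|\le Ce^{2s^2}$, while $|u(\mathbf r)|\le Ce^{-r/\xi}$.

Apply the Poisson bound for $\log|u|$ in the strip of height $s+1/s$ along $\mathbf s$. Seen from height $s$, the real boundary has an even harmonic measure of mass $1/(1+s^2)$. Convexity of $|\mathbf r|$ then yields

$$
|u(\mathbf r+i\mathbf s)|\le C\exp\Big[2s^2-\frac{r}{\xi(1+s^2)}\Big].
\tag{14}
$$

In particular, $X_{jk}=J_{jk}\Delta\langle\hat a_j^\dagger\hat a_k\rangle$ is summable against any polynomial in $z_j,z_k$.

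Apply Eq. (4) to $f(\zeta)=g(z_j+\zeta,\bar z_j)e^{-\bar z_j\zeta}$ and to $[f(\zeta)-f(0)]/\zeta$. This gives

$$
\sum_{k\ne j}X_{jk}=-\Delta\langle\hat n_j\rangle,\qquad a^2\partial_zu(z_j)=\sum_{k\ne j}\frac{X_{jk}}{z_j-z_k}.
$$

Insert the second identity in $\mathcal E$ and combine $(j,k)$ with $(k,j)$. Since $X_{kj}=\bar X_{jk}$,

$$
\mathcal E=\sum_{j<k}\Big[{\rm Re}\,X_{jk}-2\,\frac{\mathbf r_j\times\mathbf r_k}{|\mathbf r_j-\mathbf r_k|^2}\,{\rm Im}\,X_{jk}\Big].
$$

The first part equals $-\frac12\sum_j\Delta\langle\hat n_j\rangle=0$. The second is the current term of Eq. (11).

*Proof of (iii).* Since $\sum_ju(z_j)=0$,

$$
\mathcal E=\frac12\sum_ja^2\,[\nabla\!\cdot(\mathbf r\,u)](z_j).
\tag{15}
$$

This is a Riemann sum of a total derivative. By Poisson summation, only the nonzero reciprocal vectors $\mathbf G$ contribute. In the Fourier integral at $\mathbf G$, shift the contour by $s=|\mathbf G|/4$. Equation (14) bounds the result by $C|\mathbf G|^7e^{-|\mathbf G|^2/8}$. The shortest vectors have $|\mathbf G|^2=4\pi/\alpha$, and summing over $\mathbf G$ gives Eq. (12). ∎

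### C. A case where the current term does not vanish

Fill the lowest Kapit-Mueller band with free fermions, with a site at the origin. Create $k$ holes by filling only the orbitals that vanish to order $k$ there. These are ordinary holes, and the continuum value of κ is the integer 1.

Let $e_0,e_1$ be the first two normalized LLL orbitals. The lattice scalar product is given by $W=\sum_{\mathbf G}e^{-|\mathbf G|^2/8}D_{\mathbf G}$, with unitary magnetic translations $D_{\mathbf G}$. The removed orbitals are $\phi_k\propto W^{-1}e_k$, which are orthogonal by fourfold symmetry. Hence $u=|\phi_1|^2-|\phi_0|^2$.

In the lattice scalar product, $\langle\phi_k|\hat L\phi_k\rangle=k$. Therefore $\kappa=1-\mathcal E_1+\mathcal E_0$, where

$$
\mathcal E_k=-\tfrac12\sum_{\mathbf G\ne0}\mathbf G\cdot\nabla_{\mathbf G}\,\widehat{|\phi_k|^2}(\mathbf G).
$$

Put $x=\pi/\alpha$ and expand $W^{-1}$ in its Neumann series. Each of the four shortest $\mathbf G$ receives two contributions of order $e^{-x}$:

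- The zeroth-order term gives $-x\partial_x[e^{-x}L_k(x)]$, with $L_0=1$ and $L_1=1-x$.
- The two first-order terms in which the translations cancel give $-xe^{-x}$ together.

All remaining terms are bounded by $e^{-3x/2}$ times a polynomial in $x$. Thus, as α → 0,

$$
\kappa=1+4x(x-1)\,e^{-x}\,[1+o(1)] .
\tag{16}
$$

So Eq. (5) is not an identity for lattice Laughlin states in general. Here it assigns a small fractional phase to particles that are not anyons.

## V. Conclusions and Outlook

For the ν = 1/2 lattice Laughlin state with α ≤ 1/4, we have proved exponential screening, fractional charge and fractional statistics. We have also found the exact form of the density sum rule.

The proof answers the question of Ref. [4] for these states. The sum rule relies on the homogeneity of a holomorphic wave function, which survives discretization. The lattice enters only through the Riemann-sum error (15), which is exponentially small in $1/\alpha$. This error is itself an observable, and bond currents can be read out in optical lattices [13].

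We have not evaluated the constant in Eq. (12), so the bound is not a numerical error bar at α = 1/4. Nor have we shown that the current term is nonzero at ν = 1/2. Nearest-neighbor Harper-Hofstadter ground states, droplets with an edge and non-Abelian quasiholes remain outside the theorems.

## Appendix A: A planar operator inequality

This appendix uses the spectator-oscillator method of Seidel and Tang [9]. They report the inequality below with a margin of 3/250 in place of our 1/40. We need a slightly larger margin to reach α = 1/4, so we give explicit weights. The method and both families of inequalities are theirs.

Consider any number of LLL bosons $w_i$ in the plane, together with a further coordinate $t=(w+w')/\sqrt2$, the center of mass of a tagged pair. Let $\mathsf V$ be the sum, over pairs of the $w_i$, of the projectors on zero relative angular momentum. Let $\mathsf E_q$ be the sum over $i$ of the projectors on $q$ quanta in $r_i=(\sqrt2w_i-t)/\sqrt3$.

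**Lemma 1.**

$$
\sum_q2(-\tfrac12)^q\,\mathsf E_q+\tfrac43\mathsf E_1+\tfrac{39}{40}+\tfrac38\mathsf V\ \ge\ 0 .
$$

*Proof.* Multiply a state by $v^j$, where $v=(w-w')/\sqrt2$, and symmetrize $w$ with the $w_i$. Exchanging $w$ and $w_i$ maps $(v,r_i)$ to $\frac12(v+\sqrt3r_i,\ \sqrt3v-r_i)$. Positivity of the symmetrizer therefore gives

$$
1+\sum_qc_{jq}\mathsf E_q\ge0,\qquad c_{jq}=(-1)^q2^{-j-q}\sum_k(-3)^k\binom jk\binom qk .
\tag{A1}
$$

The occupation $m$ of a coherent orbital satisfies $m\le1+\binom m2\le1+\mathsf V$. Tensor this with the projector on the $p$th state of $t$, centered at the same point, and integrate over that point. The result is Eq. (28) of Ref. [9]:

$$
\sum_q\beta_{pq}\mathsf E_q\le1+\mathsf V,\qquad \beta_{pq}=\frac23\binom pq\frac{2^{p-q}}{3^p}.
\tag{A2}
$$

Combine Eq. (A1) for $j=2,3,4$ with weights 0.328, 0.2 and 0.072, whose sum is 3/5. Define

$$
D_q=0.328\,c_{2q}+0.2\,c_{3q}+0.072\,c_{4q}-2(-\tfrac12)^q=(-\tfrac12)^q\,\frac{P(q)}{2000}.
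$$

The polynomial $P$ has the two forms

$$
P(q)=-3777-1542q+3312\binom q2-2322\binom q3+729\binom q4 ,
$$

$$
P(10+k)=4293+14568k+12897\binom k2+4968\binom k3+729\binom k4 .
$$

We have $D_1<4/3$. It remains to find $\mu_p\ge0$ with $\sum_p\mu_p\le3/8$ and $\sum_p\mu_p\beta_{pq}\ge D_q$ for all $q\ne1$.

The number $D_q$ is negative for $q=0,2,5,8$ and for odd $q\ge11$. Take $\mu_{10}=0.285$ and $\mu_{42}=0.08$. These cover the other $q\le20$, as the table shows in units of $10^{-5}$.

| $q$ | 3 | 4 | 6 | 7 | 9 | 10 | 12 | 14 | 16 | 18 | 20 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| $D_q\le$ | 4932 | 4275 | 896 | 303 | 158 | 210 | 566 | 490 | 302 | 155 | 71 |
| $\sum_p\mu_p\beta_{pq}\ge$ | 4942 | 4324 | 1081 | 308 | 186 | 308 | 578 | 691 | 544 | 289 | 105 |

For even $q\ge22$, Stirling's formula gives $\beta_{3q,q}\ge0.32/\sqrt q$, so we take $\mu_{3q}=D_q\sqrt q/0.32$. Then $\mu_{66}<0.0044$. The second form of $P$ gives $P(q+2)/P(q)\le182/90$, so successive weights have ratio below 0.53. Their sum is less than 0.01. ∎

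## Appendix B: Spectral gap on the lattice

### 1. Setting

Let $M\in\{Q-2,Q\}$, and let $U$ be a real function on the sphere with $|\nabla U|\le\delta$. The one-particle space $\mathfrak h$ consists of the functions $p(z)(1+|z|^2/Q)^{-M/2}e^{-U/2}$, with $p$ a polynomial of degree at most $M$. By a rotation and a gauge transformation, any point can serve as the origin of $z$.

Let $\lambda'$ be λ plus at most two extra atoms of mass τ. For $0\le s\le1$, give $\mathfrak h$ the scalar product of $L^2(\mu_s)$, where $\mu_s=(1-s)\,dA+s\lambda'$. Let $K$ be its reproducing kernel. Let $b(x)$ be the boson field, so that $[b(x),b^\dagger(y)]=K(x,y)$. Define

$$
A_x=\sqrt\pi\,b(x)^2,\qquad H=\int A_x^\dagger A_x\,dA(x)=\sum_{i<l}h_{il}.
$$

The zero modes of $H$ are the multiples of the Laughlin polynomial, for every $s$. For $M/2+1$ particles there is exactly one.

Below, $o(1)$ tends to zero uniformly as $\delta,\tau,1/Q\to0$.

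**Lemma 2.** If δ, τ and $1/Q$ are small enough, then at $s=1$ we have $|K(x,y)|\le Ce^{-\sigma d(x,y)}$ for some $\sigma>0$. Moreover, all positive eigenvalues of $H$ are at least 0.008, for every particle number.

### 2. One-particle estimates

For $s=0$ and $U=0$, the projector $P_0$ on $\mathfrak h$ has a kernel with $|K_0|=\frac{M+1}{\pi Q}\cos^M(d/\sqrt Q)$, which has Gaussian decay.

For general $U$, put $\tilde P=e^{-U/2}P_0e^{U/2}$. The orthogonal projector is $\tilde P(1+\tilde P-\tilde P^\dagger)^{-1}$, by the Kerzman-Stein identity [14]. Since $|\tilde P-P_0|\le C\delta e^{-3d}$ as kernels, the Neumann series gives

$$
|K-K_0|\le C\delta\,e^{-d}\qquad(s=0).
\tag{B1}
$$

Define $W$ on $\mathfrak h$ by $\int|f|^2d\lambda'=\int\bar f\,Wf\,dA$. We claim that

$$
\|W-1\|\le\epsilon(\tfrac14)+o(1)<0.0076,\qquad \epsilon(\alpha)=\sum_{\mathbf m\in\mathbb Z^2\setminus0}e^{-\pi|\mathbf m|^2/2\alpha}.
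\tag{B2}
$$

By Eq. (B1) and Schur's test, it suffices to treat $U=\tau=0$.

For a Gaussian weight $e^{-y|z|^2}$, the projected plane wave $e^{i\mathbf G\cdot\mathbf r}$ has norm $e^{-|\mathbf G|^2/8y}$. Poisson summation therefore bounds the relative difference between lattice sum and integral by $\epsilon(y\alpha)$. Now write

$$
(1+|z|^2/Q)^{-M-2}=\int_0^\infty\frac{v^{M+1}e^{-v}}{(M+1)!}\,e^{-v|z|^2/Q}\,dv .
$$

Monomials are orthogonal for each Gaussian. The relative error is thus at most the largest mean of $\epsilon(\alpha v/Q)$ over Gamma distributions of $v$ with shapes $1,\dots,M+1$. The function ε is increasing and grows at most linearly, so Eq. (B2) follows.

The kernel of $W-1$ decays exponentially. For small σ, conjugation by $e^{\sigma d(\cdot,x)}$ therefore keeps its norm below 1/2, as in the Combes-Thomas argument [14]. At $s=1$, $K$ is the kernel of $W^{-1}$, and its decay follows. We also have $K(x,x)\le1.01/\pi$.

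### 3. Local occupation

For a unit vector φ, the Cauchy-Schwarz inequality gives

$$
\|b(x)\phi\|^4\le\|b(x)^2\phi\|^2+K(x,x)\,\|b(x)\phi\|^2 .
$$

The mean-value inequality for holomorphic functions gives $\|b(x)^2\phi\|^2\le C\langle\phi|H\phi\rangle$. Hence, for any φ,

$$
\|b(x)\phi\|^2\le K(x,x)\|\phi\|^2+C\|\phi\|\,\langle\phi|H\phi\rangle^{1/2}.
\tag{B3}
$$

The fields $b(x)$ map zero modes to zero modes, and by Eq. (B3) they are uniformly bounded on them. In particular, all the densities (2) are bounded. By Cauchy's estimates, so are their second derivatives.

### 4. The gap at s = 0

For a state ψ, put $\phi_x=A_x\psi$. For any such vector-valued function define

$$
V(\phi)=\int\langle\phi_x|H\phi_x\rangle\,dA,\qquad \mathcal N(\phi)=\|\phi\|^2+V(\phi),
$$

$$
X(\phi)=4\pi\iint K(x,y)\,\langle b(y)\phi_x|b(x)\phi_y\rangle\,dA\,dA .
$$

We have $\langle H\rangle=\|\phi\|^2$. Normal ordering gives

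$$
\langle H^2\rangle=2\pi\iint K^2\langle\phi_x|\phi_y\rangle\,dA\,dA+X(\phi)+V(\phi).
\tag{B4}
$$

By Eq. (B1), $2\pi K^2$ differs by $o(1)$ in Schur norm from the flux-$2M$ analogue of $\tilde P$, which reproduces φ. So the first term is $[1+o(1)]\|\phi\|^2$. For the same reason, $\|h\|=1+o(1)$.

In the flat plane, $X$ is the quadratic form of $\sum_q2(-\frac12)^q\mathsf E_q$ [9, Eq. (21)]. It is unchanged by the projector Π onto holomorphic functions of the pair position. The form of $\mathsf E_1$ is proportional to $\int\|2(\nabla b)\phi-b\nabla\phi\|^2$, with ∇ the holomorphic covariant derivative. This Wronskian vanishes when $\phi=b^2\psi$.

We transfer Lemma 1 to the sphere by localization. Choose radial cutoffs $\chi_o$ of radius $L$ around each point $o$, with $\int\chi_o(x)^2dA(o)=1$ and $|\nabla\chi_o|\le CL^{-2}$. Equations (B1) and (B3) give

$$
X(\phi)=\int X(\chi_o\phi)\,dA(o)+O(L^{-2})\,\mathcal N(\phi).
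$$

Fix $o$, take it as the origin, and set $U(o)=0$. With $B=1+\delta+2/Q$, define

$$
m(z)^2=e^{-\delta/4-B|z|^2}(1+|z|^2/Q)^Me^{U}.
$$

Then $m^2d^2z\le dA$. Multiplication by $m$ is therefore a contraction $S$ from $\mathfrak h$ into the flat LLL with weight $e^{-B|z|^2}$.

Let $\mathcal J$ be the second quantization of the isometry $S\oplus\sqrt{1-S^\dagger S}$. The flat fields obey $b^\flat(z)\mathcal J=m(z)\mathcal Jb(z)$, and the flat Hamiltonian obeys $\mathcal J^\dagger H^\flat\mathcal J\le H$.

Apply Lemma 1 to $\Pi(\chi_o\phi^\flat)$, where $\phi^\flat=m^2\mathcal J\phi$ is holomorphic. The particles in the second summand are passive. The terms are controlled as follows.

- The norm and the $\mathsf V$ term are at most $\|\chi_o\phi\|^2$ and $V(\chi_o\phi)$.
- At fixed $L$, on the support of $\chi_o$, we have $m\to1$ and $K\to K^\flat$ uniformly. The exchange term is therefore $X(\chi_o\phi)+o(1)\mathcal N(\chi_o\phi)$.
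- The Wronskian of $\phi^\flat$ vanishes. That of $\Pi(\chi_o\phi^\flat)$ at $x$ is therefore

$$
\int\big[2\nabla b^\flat(x)\,\Pi(x,y)-b^\flat(x)\nabla_x\Pi(x,y)\big]\,[\chi_o(y)-\chi_o(x)]\,\phi^\flat_y\,d^2y .
$$

  By Eq. (B3), Cauchy's estimate and the Gaussian decay of Π, the $\mathsf E_1$ terms integrate over $o$ to $O(L^{-2})\mathcal N(\phi)$.

Altogether,

$$
X(\phi)\ge-\tfrac{39}{40}\|\phi\|^2-\tfrac38V(\phi)-[CL^{-2}+o(1)]\,\mathcal N(\phi).
$$

Choose $L$ large, and then δ and $1/Q$ small. Equation (B4) gives $H^2\ge0.024\,H$.

### 5. From s = 0 to s = 1

Liu and Zhu [10] proved a related stability bound for fermions using a loss channel. We use a differential argument that applies to bosons.

Let $E(s)$ be the smallest positive eigenvalue among all particle numbers up to a fixed one. The kernel of $H$ does not depend on $s$, so $E$ is continuous and piecewise smooth. Let ψ be a corresponding unit eigenvector, and let $b_k$ be orthonormal modes.

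Differentiating the Rayleigh quotient gives

$$
\dot E=-\sum_{kl}Y_{kl}T_{kl},\qquad Y=[1+s(W-1)]^{-1}(W-1),\qquad T_{kl}=\langle b_k\psi|(E-H)b_l\psi\rangle .
$$

Counting particles gives ${\rm tr}\,T=2E$. By the choice of $E$, we can write $T=T_+-T_-$ with $T_\pm\ge0$, where $T_+$ comes from the zero-mode components of the $b_k\psi$.

Put $H_i=\sum_{l\ne i}h_{il}$. Products of $h$ on disjoint pairs are positive, so $\sum_iH_i^2\le H^2+\|h\|H$. Consequently

$$
E\,{\rm tr}\,T_+\le\sum_k\|(E-H)b_k\psi\|^2=\sum_i\|H_i\psi\|^2\le E^2+\|h\|E .
$$

It follows that $\|T\|_1\le2\,{\rm tr}\,T_+-2E\le2\|h\|$. With Eq. (B2),

$$
|\dot E|\le\frac{2(0.0076)}{(1-0.0076)^3}\,[1+o(1)]<0.016 .
$$

Hence $E(1)\ge0.008$, which proves Lemma 2. ∎

## Appendix C: Clustering and screening

### 1. Clustering

Set $s=1$. Let Φ be the normalized Laughlin state of $M/2+1$ particles, and let $\mathbb E$ denote the average over $|\Phi|^2$.

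Fix a radius $R_0$. Call $f$ *local* if $0\le f\le1$ and $f=1$ outside a set $S_f$ consisting of at most three balls of radius $2R_0$. Write $\mathsf F_f=\prod_if(w_i)$.

**Lemma 3.** If $f$ and $f'$ are local, then

$$
|{\rm Cov}(\mathsf F_f,\mathsf F_{f'})|\le Ce^{-d(S_f,S_{f'})/\xi}.
$$

Let $k$ be a bounded function that equals ${\rm const}/z$ outside the ball of radius $2R_0$ around η, in coordinates centered at η. Then

$$
\Big|{\rm Cov}\Big(\mathsf F_f,\sum_ik(w_i)\Big)\Big|\le C\,\|k\|_\infty\,e^{-d(S_f,\eta)/\xi}.
$$

*Proof.* We use a Helffer-Sjöstrand intertwining relation and Davies' weighted semigroup bound [15]. The argument is analogous to exponential clustering for gapped spin systems [16].

*Step 1: a general estimate.* Suppose that

$$
\|A_x\Theta\|\le Ce^{-\sigma d(x,S)},\qquad \|A_x\Theta'\|\le Ce^{-\sigma d(x,S')},
\tag{C1}
$$

for two sets of the above type at distance $D$. Since the zero mode is unique,

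$$
\langle\Theta|\Theta'\rangle-\langle\Theta|\Phi\rangle\langle\Phi|\Theta'\rangle=\int_0^\infty\langle A\Theta|Ae^{-tH}\Theta'\rangle\,dt .
\tag{C2}
$$

By Lemma 2, the integrand is at most $Ce^{-0.008t}$.

Because the $A_x$ commute, $AH=(H+\mathcal C)A$, where $\mathcal C$ has the kernel

$$
[A_x,A_y^\dagger]=2\pi K(x,y)^2+4\pi K(x,y)\,b^\dagger(y)b(x).
$$

Let $\rho=\frac\sigma2\min\{d(\cdot,S),D\}$. The decay of $K$ and Eq. (B3) give

$$
|\langle\phi|e^{\pm\rho}\,\mathcal C\,e^{\mp\rho}\phi\rangle|\le V(\phi)+C\|\phi\|^2 .
$$

Therefore $\|e^{\pm\rho}e^{-t(H+\mathcal C)}e^{\mp\rho}\|\le e^{Ct}$, and the integrand in Eq. (C2) is also at most $Ce^{Ct-\sigma D/2}$. Splitting the integral at a small multiple of $D$ bounds Eq. (C2) by $Ce^{-D/\xi}$.

*Step 2: products.* Let $T_f$ be the compression of $f$ to $\mathfrak h$, and let Γ denote second quantization. Take $\Theta=\Gamma(T_f)\Phi$. Commuting $b(x)$ through $\Gamma(T_f)$ replaces it by

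$$
b(x)-\int K(x,y)\,[1-f(y)]\,b(y)\,d\lambda'(y).
$$

Since $b(x)^2\Phi=0$ and the fields are bounded on zero modes, Eq. (C1) holds with $S=S_f$.

It remains to compare $\mathbb E[\mathsf F_f\mathsf F_{f'}]=\langle\Gamma(T_{ff'})\rangle$ with $\langle\Theta|\Theta'\rangle=\langle\Gamma(T_fT_{f'})\rangle$. For disjoint sets, $T_{ff'}-T_fT_{f'}=-T_{1-f}T_{1-f'}$. Interpolating linearly between the two contractions bounds the difference by

$$
C\int_{S_f}\int_{S_{f'}}|K|\,d\lambda'\,d\lambda'\le Ce^{-\sigma D}.
$$

*Step 3: sums.* For a polynomial $p$, write $p/z=[p-p(0)]/z+p(0)/z$. The first term is again a polynomial. The second, multiplied by the envelope, has Gaussian decay away from η. Inside the ball, Cauchy's estimate bounds both $kp$ and $[p-p(0)]/z$.

Let $\varrho(x)$ be the annihilation operator associated with $\psi\mapsto k(x)\psi(x)-(T_k\psi)(x)$. The decomposition above and the decay of $K$ show that its norm on zero modes is at most $C\|k\|_\infty e^{-\sigma d(x,\eta)}$.

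For $\Theta'=d\Gamma(T_k)\Phi$ we have $A_x\Theta'=-2\sqrt\pi\,\varrho(x)b(x)\Phi$, so Eq. (C1) holds. Finally,

$$
\mathbb E\Big[\mathsf F_f\sum_ik(w_i)\Big]-\langle\Theta|\Theta'\rangle=-\int[1-f(x)]\,\langle b(x)\Phi|\Gamma(T_f)\varrho(x)\Phi\rangle\,d\lambda' ,
$$

which is exponentially small. ∎

### 2. Proof of Eq. (8)

The squared chordal distance is

$$
c_\eta(z)=\frac{|z-\eta|^2}{(1+|z|^2/Q)(1+|\eta|^2/Q)} .
$$

The distribution $|\Psi_{\eta_1\eta_2}|^2$ is the Laughlin distribution with $M=Q-2$, multiplied by the one-body weight $c_{\eta_1}c_{\eta_2}$. We split this weight into a slowly varying part and two local parts.

Fix a smooth positive function $\vartheta(y)\ge y$ on $[0,\infty)$, equal to $y$ for $y\ge1$. Put

$$
e^{-U}=\prod_{\nu=1,2}\vartheta(c_{\eta_\nu}/R_0^2),\qquad f_\nu=\frac{c_{\eta_\nu}/R_0^2}{\vartheta(c_{\eta_\nu}/R_0^2)} .
$$

The $f_\nu$ are local, and $|\nabla U|\le C/R_0$. Fix $R_0$ large and τ small enough for Lemma 2.

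Take $\lambda'=\lambda+\tau\delta_x$ and $f_x=d\lambda/d\lambda'$. At most one particle can sit at $x$, so the extra atom multiplies the partition function by exactly $1+\tau n(x)$. With $\mathsf F_1,\mathsf F_2,\mathsf F_x$ the products built from $f_1,f_2,f_x$, this reads

$$
\frac1{1+\tau\,n_{\eta_1\eta_2}(x)}=\frac{\mathbb E[\mathsf F_1\mathsf F_2\mathsf F_x]}{\mathbb E[\mathsf F_1\mathsf F_2]} .
\tag{C3}
$$

These averages are bounded below. Indeed, a ball of small fixed radius $r_0$ either contains at most one site or has λ-mass $O(r_0^2)$. Its mass is thus at most $\pi/4$. Let $\mathcal B$ be the union of two such balls around $\eta_1$ and $\eta_2$. Since $K(y,y)\le1.01/\pi$, the compression of $1_{\mathcal B}f_x$ is at most 0.51.

Outside $\mathcal B$ we have $f_1f_2\ge c$, and $T_{f_x}\ge1-C\tau$. Hence $T_f\ge c$ for $f=f_1f_2f_x$. Jensen's inequality gives

$$
\mathbb E[\mathsf F_f]\ge\exp\langle d\Gamma(\log T_f)\rangle\ge\exp\Big[-C\int(1-f)\,d\lambda'\Big]\ge c .
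$$

Now move $\eta_1$ along a segment of length at most one, at a large distance $D$ from $x$. By Lemma 3, there are two cases.

- If $\eta_2$ is at least $D/2$ from the segment, $\mathsf F_1$ factors out. The ratio (C3) equals $\mathbb E[\mathsf F_2\mathsf F_x]/\mathbb E[\mathsf F_2]+O(e^{-cD})$.
- Otherwise $\mathsf F_1\mathsf F_2$ factors out, and the ratio equals $\mathbb E[\mathsf F_x]+O(e^{-cD})$.

In both cases the remaining observables are far from $\eta_1$. Their averages depend on $\eta_1$ only through $U$.

In coordinates centered at $\eta_1$, the derivative of $\log c_{\eta_1}$ along the motion is $-2\,{\rm Re}(\dot\eta_1/z)$. Thus $\dot U$ is the real part of a function $k$ as in Lemma 3. The derivative of each average is a covariance with $\sum_i\dot U(w_i)$, and is therefore $O(e^{-cD})$.

So $n(x)$ changes by $O(e^{-cD})$ along the segment. Move $\eta_1$ and $\eta_1'$ to the antipode of $x$ along geodesics leading away from $x$, and sum these errors. This proves Eq. (8).

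### 3. Proof of Eq. (9) and the gradient bounds

Take $M=Q$ and $U=0$, with extra atoms at $x$ and $y$. They multiply the partition function by

$$
Z=1+\tau n_{\rm vac}(x)+\tau n_{\rm vac}(y)+\tau^2\rho_2(x,y),
$$

where $\rho_2$ is the pair density. The covariance of the two factors that remove the atoms is $\tau^2[\rho_2(x,y)-n_{\rm vac}(x)n_{\rm vac}(y)]/Z^2$. By Lemma 3 it decays exponentially in $d(x,y)$.

Removing a particle at $y$ from the vacuum produces $\Psi_{yy}$. Hence $\rho_2(x,y)=n_{\rm vac}(y)\,n_{yy}(x)$.

The density $n_{\rm vac}$ is bounded and integrates to $N+1$. For every $x$ there is therefore a point $y$ with $n_{\rm vac}(y)\ge c$ and $d(x,y)\ge c\sqrt Q$. For this point,

$$
n_{yy}(x)=n_{\rm vac}(x)+O(e^{-c\sqrt Q}).
$$

Two applications of Eq. (8) move the quasiholes from $y$ to $\eta_1$ and $\eta_2$. The sphere has diameter of order $\sqrt Q$, so this gives Eq. (9) after enlarging ξ.

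Finally, a bounded function $v$ with bounded second derivatives satisfies $|\nabla v(x)|\le C\sup_{d(x,y)\le1}|v(y)|^{1/2}$. This gives the gradient bounds and completes the proof of Theorem 1. ∎
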